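\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[nosort]{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{1cm}
\centerline{\bf \Large Existence, uniqueness and minimal energy of black branes}
\vspace{.6cm}
\centerline{\bf \Large in asymptotically Lifshitz spacetimes}
\vspace{1cm}

\begin{abstract}
Gravity with a massive vector field is a standard holographic model of a Lifshitz critical point with exponent $z$ in $d$ spatial dimensions. Its black branes obey $\me=\frac{d}{d+z}Ts$, but they have been constructed only numerically or for $z$ close to $1$. We prove that there is exactly one such brane for every $d\geq1$, $z>1$ and $T>0$. We then show that the thermodynamic relation is the equality case of a Penrose inequality. All planar, asymptotically Lifshitz initial data whose apparent horizon has entropy density $s$ satisfy $\me\geq\frac{d}{d+z}T(s)s$, where $T(s)$ is the temperature of the brane with that entropy density. Only slices of the brane give equality. Finally, we obtain a variational formula for the coefficient in $T(s)\propto s^{z/d}$, which scaling leaves free. We bound this coefficient on both sides in closed form and find its behavior at large $d$ and at large $z$.
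\end{abstract}
\end{titlepage}

\section{Introduction}

Holography \cite{Maldacena} turns questions about strongly coupled matter at finite temperature into questions about black holes. Among its applications (see \cite{Hartnoll} for a review) are quantum critical points, which are invariant under $t\to\lambda^zt$, $\vec x\to\lambda\vec x$. The simplest model with this symmetry \cite{KLM,Taylor} is
\be
S=\frac{1}{16\pi G}\int \dd^{d+2}x\sqrt{-g}\left(R+V-\frac14\mf_{\mu\nu}\mf^{\mu\nu}-\frac{zd}{2}\ma_\mu\ma^\mu\right), \label{action}
\ee
where $\mf=\dd\ma$ and $V=-2\Lambda=z^2+(d-1)z+d^2$. We have set the curvature scale to one. An italic $d$ is always the number of boundary spatial dimensions, and differentials are written $\dd$. The Lifshitz vacuum is
\be
\dd s^2=-r^{2z}\dd t^2+r^2\dd\vec x^{\,2}+\frac{\dd r^2}{r^2},\qquad \ma=\sqrt{\frac{2(z-1)}{z}}\,r^z\dd t. \label{vacuum}
\ee
We take $d\geq1$ and $z>1$, and abbreviate
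\be
\eps=z-1,\qquad \nu=d+z .
\ee
The parameter $\eps$ is not assumed to be small.

For $d=2$, Bertoldi, Burrington and Peet \cite{BBP2} showed that a black brane asymptotic to (\ref{vacuum}) has energy density $\me=\frac{2}{2+z}Ts$. They combined a radially conserved charge \cite{BBP1} with the holographic stress tensor of Ross and Saremi \cite{RS}. Such relations have since been extended to other dimensions, to deformed boundary conditions, and to dilatonic and higher curvature theories \cite{CHK,DM,BBPZ,LL,ZDS}.

For the model (\ref{action}) these results leave three questions open. First, they assume that the brane exists. To our knowledge, the evidence for this is numerical \cite{DT,Mann,BBP1,AP} or perturbative in $z-1$ \cite{KST}, and there is no proof that there is only one branch of solutions. Second, they concern static solutions only. Third, they do not fix the normalization of $\me(T)$, called $n(z)$ in \cite{BBP2}.

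We address all three. With the boundary conditions specified in section \ref{sec2}, we prove the following for every $d\geq1$ and $z>1$.

\begin{itemize}
\item[(i)] For each $T>0$ there is exactly one static planar black brane asymptotic to (\ref{vacuum}). In terms of its horizon radius $r_0$,
\be
s=\frac{r_0^d}{4G},\qquad T=\frac{\kappa\,r_0^z}{4\pi},\qquad \me=\frac{d}{d+z}\,Ts, \label{smarr}
\ee
where $\kappa$ depends only on $z$ and $d$.

\item[(ii)] Consider any planar, asymptotically Lifshitz initial data which are untrapped outside a marginal surface of area density $4Gs$. The data need not be time symmetric, and may contain additional neutral matter obeying the dominant energy condition. Then
\be
\me\;\geq\;\frac{d}{d+z}\,T(s)\,s,\qquad T(s)=\frac{\kappa}{4\pi}(4Gs)^{z/d}, \label{penrose}
\ee
with equality if and only if the data are those of a slice of the black brane.

\item[(iii)] The constant $\kappa$ is given by the minimum principle (\ref{minprinciple}). It satisfies
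\be
\nu\left(\frac{\nu(\nu-1)}{zV}\right)^{\frac{d^2}{V-d}}\leq\kappa<\nu, \label{bounds}
\ee
and has the limiting forms
\begin{align}
\kappa&=\frac dz+O(1) &&(d\to\infty,\ z\text{ fixed}), \label{larged}\\
\kappa&=z+d-2\big(\zeta(3)-1\big)\frac{d^2}{z}+O(z^{-2}) &&(z\to\infty,\ d\text{ fixed}). \label{largez}
\end{align}
\end{itemize}

Penrose inequalities for symmetric data are known with flat \cite{MO,Hayward} and AdS \cite{HS,Folkestad} asymptotics, where they follow from monotonicity of the Hawking mass. That mass diverges already in the vacuum (\ref{vacuum}), so the argument gives no bound on $\me$. Static solutions are known to extremize the energy at fixed area \cite{SW}, but need not minimize it, as scalar fields in AdS illustrate \cite{Folkestad}. The closest result to (ii) that we know is \cite{MaxEnt}, where static profiles are used to prove that spherical AdS black holes with scalar hair minimize the energy. Our monotone quantity is related to the superpotential method \cite{Townsend} and to the comparison of mean curvatures with a static reference space \cite{ST,LM}. The new point is that in the model (\ref{action}) such a comparison gives an exact sum of squares, whose coefficients can be proved positive without knowing the reference solution.

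Section \ref{sec2} sets up the equations and derives this identity. Section \ref{sec3} uses it to prove (i)--(iii), and ends with a comparison to known values.

\section{Reduced equations and estimates}
\label{sec2}

We write static planar fields as
\be
\dd s^2=-N^2\dd t^2+\dd\rho^2+r^2\dd\vec x^{\,2},\qquad \ma=\sqrt{2\eps/z}\;Nu\,\dd t,
\ee
where $N,r,u$ depend on the proper distance $\rho$. With $'=\dd/\dd\rho$, define
\be
a=\frac{N'}{N},\qquad b=\frac{r'}{r},\qquad \theta=a+db,\qquad E=\frac{(Nu)'}{zN}=1+d\,\xi .
\ee
Thus $E$ is the electric field in units of its vacuum value, and the vacuum has $u=b=1$, $a=z$, $\xi=0$. We also need
\be
U=\frac{V-z\eps E^2}{d}=\nu-z\eps\,(2\xi+d\,\xi^2).
\ee
The field equations are
\begin{align}
u'&=zE-au, & E'&=d\,(u-bE), \label{proca}\\
b'+\theta b&=U, & a'+\theta a&=U+\eps\,(zE^2+d\,u^2), \label{einstein}
\end{align}
together with the constraint
\be
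2ab+(d-1)b^2=U+\eps u^2. \label{constraint}
\ee
By (\ref{proca}) and (\ref{einstein}), the difference of the two sides of (\ref{constraint}) is a constant multiple of $(Nr^d)^{-2}$.

Since $(uE)'+\theta uE=zE^2+d\,u^2$, the combination $\chi=a-b-\eps uE$ obeys $\chi'=-\theta\chi$. This gives the conserved charge of \cite{BBP1},
\be
D_0=2Nr^d\chi . \label{D0}
\ee

\subsection{The solution near the horizon}

A regular horizon at $\rho=0$ means a smooth solution with $N=2\pi T\rho+O(\rho^3)$, $T>0$, $r(0)=r_0>0$ and $u(0)=b(0)=0$. Let $E_0$ and $U_0$ be the values of $E$ and $U$ there.

For $Y=(E,u,b,\theta-1/\rho)$, equations (\ref{proca}) and (\ref{einstein}) take the form $Y_i'+k_iY_i/\rho=F_i(Y)$, with $(k_i)=(0,1,1,2)$ and polynomials $F_i$. Equivalently,
\be
Y_i(\rho)=Y_i(0)+\rho\int_0^1\lambda^{k_i}F_i(Y(\lambda\rho))\,\dd\lambda,\qquad Y(0)=(E_0,0,0,0).
\ee
The right side is a contraction for small real or complex $\rho$, locally uniformly in $E_0$. Each $E_0$ therefore gives a unique solution, analytic in $(\rho,E_0)$, which we call a \emph{horizon solution}. By uniqueness $E$ is even in $\rho$ and the other $Y_i$ are odd, so the fields are smooth at the horizon. The constraint holds because both its sides stay bounded as $N\to0$. To leading order,
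\be
b=\tfrac12U_0\rho+\cdots,\qquad u=\tfrac12zE_0\rho+\cdots,\qquad D_0=4\pi Tr_0^d=16\pi G\,Ts. \label{horizon}
\ee
Equations (\ref{proca}) read $(Nu)'=zNE$ and $(r^dE)'=d\,r^du$. Hence $u$ and $E$ have the sign of $E_0$ for all $\rho>0$, and vanish identically if $E_0=0$.

\subsection{The solution near $r=\infty$}

By a \emph{black brane} we mean a horizon solution defined for all $\rho\geq0$, with $r\to\infty$ and
\be
\xi,\ u-1,\ b-1=O(r^{-\alpha})\qquad\text{for some }\alpha>\nu/2. \label{falloff}
\ee
The constraint then gives $a/b=z+O(r^{-\alpha})$, and we scale $t$ so that $N/r^z\to1$. The energy density is
\be
\me=\frac{2d}{16\pi G}\lim_{r\to\infty}r^\nu\,(1-b-\eps u\xi). \label{energy}
\ee
For $d=2$ this is equation (3.7) of \cite{RS} evaluated on our fields, and it is the energy used in \cite{BBP2}. For other $d$ it follows in the same way from the boundary term $2K-2d-2\eps u$.

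The field equations imply $(rb/N)'=-\eps u^2r/N\leq0$. Since $b>0$ near infinity, a black brane has $b>0$ for all $\rho>0$, and $U_0>0$. It also has $E_0>0$, so
\be
E_0\in I=(0,E_{\max}),\qquad E_{\max}=\sqrt{V/(z\eps)}>1.
\ee

Wherever $b>0$ we may use $\tau=\ln(r/r_0)$ as the coordinate, and we denote $\dd/\dd\tau$ by a dot. With
\be
f=b^2,\qquad y=u/b,\qquad \omega=d+1+\eps y^2,
\ee
the equations become
\be
\dot\xi=y-E,\qquad \dot f+\omega f=U,\qquad \dot y=d\,y-\frac{Uy-zE}{f}. \label{tausystem}
\ee
The function $W=Nr^d/b$ obeys $\dot W=\omega W$, and has a positive limit at the horizon when $U_0>0$. It is convenient to trade $f$ for
\be
\mu=\beta_0^2-f,\qquad \beta_0=1-\eps\xi .
\ee
Terms quadratic in the deviations (\ref{falloff}) do not contribute to (\ref{energy}), so
\be
16\pi G\,\me=d\lim_{r\to\infty}r^\nu\mu. \label{energymu}
\ee

Expanding (\ref{tausystem}) in $X=(\xi,y-1,\mu)$ gives
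\be
\dot\mu=-\nu\mu+O(|X|^2),\qquad \ddot\xi+\nu\dot\xi-2\eps(z-d)\xi=-d\,\mu+O(|X|^2). \label{linear}
\ee
We recover the known modes $r^{-\nu}$ and $r^{-\Delta_\pm}$ \cite{BBP1,LL}, where
\be
\Delta_\pm=\tfrac12(\nu\pm\gamma),\qquad \gamma^2=\nu^2+8\eps(z-d)=(3z-d-2)^2+4(\nu-1)>0.
\ee
Since $\Delta_-<\nu/2<\Delta_+$, condition (\ref{falloff}) is the usual requirement that the source mode $r^{-\Delta_-}$ be absent.

\subsection{Two bounds along the flow}

Take any horizon solution with $E_0\in I$. Let $(0,\rho_*)$ be the largest interval on which it exists and has $b>0$. Set $k=\eps u^2$. We claim that on this interval
\be
k<z,\qquad J\equiv\dot k-(d-1)k+zd>0. \label{twobounds}
\ee
No condition at infinity is needed.

We know that $u,E>0$, and $\chi>0$ by (\ref{D0}) and (\ref{horizon}). Hence $a>0$. The first equation of (\ref{proca}) can be written
\be
u'=E(z-k)-(b+\chi)u.
\ee
This would be negative at a first point with $k=z$, which is impossible because $k$ starts at zero. The first bound follows.

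For the second, put $H=2a+(d-1)b>0$ and
\be
j=bJ=zd\,b+2\eps z\,uE-kH .
\ee
The field equations give
\be
j'+\theta j=zd\,U+2\eps z^2E^2+2zd\,k-k\big[(d+1)U+2\eps zE^2+2d\,k\big]-k'H .
\ee
Now substitute $U=bH-k$, which is (\ref{constraint}), and $k'=j-zd\,b+(d-1)kb$. The result is
\be
j'+(\theta+H)j=2(z-k)\big(d\,bH+\eps zE^2\big)+k\big(zd-(d-1)k\big).
\ee
The right side is positive by the first bound. By (\ref{horizon}), $j>0$ for small $\rho$, and therefore $j$ stays positive.

\subsection{General initial data}

We now drop staticity. Consider smooth initial data on $[0,\infty)\times\mathbb R^d$ that are invariant under translations, rotations and reflections of $\mathbb R^d$. The metric is $\dd\rho^2+r^2\dd\vec x^{\,2}$, with $b=r'/r$ as before, and the extrinsic curvature has eigenvalues $(K_\rho,p,\dots,p)$. The electric field is $\sqrt{2z\eps}\,E$. The normal and radial components of $\ma$ are $\sqrt{2\eps/z}\,(u,v)$.

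We allow further matter, uncharged under $\ma$, with energy and radial momentum densities $\frac{d}{16\pi G}(\varrho,\Pi)$ satisfying $\varrho\geq|\Pi|$. With a suitable sign convention for $v$ and $\Pi$, the Gauss, Hamiltonian and momentum constraints are
\begin{align}
E'&=d\,(u-bE),\nonumber\\
2b'&=U-(d+1)b^2+2K_\rho p+(d-1)p^2-\eps(u^2+v^2)-\varrho, \label{constraints}\\
2p'&=2b(K_\rho-p)-2\eps uv-\Pi.\nonumber
\end{align}
The null expansions of the planes are proportional to $b\pm p$. The hypotheses of (ii) are that $b=|p|$ at $\rho=0$, that $b>|p|$ for $\rho>0$, and that $r\to\infty$ with (\ref{falloff}) and $p,v=O(r^{-\alpha})$. We set $r_0=r(0)$ and $s=r_0^d/4G$, and define $\me$ by (\ref{energy}). The proof will show that this limit exists, although additional matter can make it $+\infty$.

For such data we put $f=b^2-p^2$, and keep the definitions of $\xi,y,\omega,\mu$ and $\tau$. Then (\ref{energymu}) still holds, and (\ref{constraints}) gives
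\be
\dot\xi=y-E,\qquad \dot f+\omega f=U-\mq, \label{offshell}
\ee
where
\be
\mq=\eps(v-yp)^2+\varrho-\frac pb\,\Pi\;\geq\;0 .
\ee
The role of $W$ is taken by the increasing function
\be
M=\exp\Big(\nu\tau-\eps\int_\tau^\infty(y^2-1)\,\dd\tilde\tau\Big),\qquad \dot M=\omega M. \label{M}
\ee

\subsection{The comparison identity}

Let $(\xi,y,f,\mq)$ satisfy (\ref{offshell}). For any two functions $B(\tau)$ and $C(\tau)$, set $\beta=B-\eps C\xi$. Using $\dot\beta=\dot B-\eps\dot C\xi-\eps C(y-E)$ and completing the square in $y$, we find
\be
(\partial_\tau+\omega)(\beta^2-f)=\mq+\eps(\beta y-C)^2+\mathcal R, \label{identity}
\ee
where
\[
\mathcal R=2\beta(\dot B-\eps\dot C\xi)+2\eps CE\beta+(d+1)\beta^2-\eps C^2-U .
\]
This remainder is a quadratic polynomial in $\xi$, namely $\mathcal R=R_0-2\eps R_1\xi+\eps R_2\xi^2$ with
\begin{align}
R_0&=\partial_\tau(B^2)-\nu(1-B^2)-\eps(B-C)^2,\nonumber\\
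R_1&=\partial_\tau(BC)+BC+\eps C^2-z, \label{Ri}\\
R_2&=\eps\,\partial_\tau(C^2)-(d-1)\eps C^2+zd.\nonumber
\end{align}

Two choices of $B$ and $C$ are especially useful. The first is $B=C=1$, which compares the data with the vacuum:
\be
\dot\mu+\omega\mu=\mq+\eps(\beta_0y-1)^2+\eps(\nu-1)\xi^2. \label{vacid}
\ee

The second compares the data with a horizon solution having $E_0\in I$, whose fields we mark with bars. We take $C=\bar u$ and $B=\bar b+\eps\bar u\bar\xi$, so that
\be
\beta=\bar b-\eps\bar u\,(\xi-\bar\xi). \label{beta}
\ee
Then $R_2=\bar J$. The static equations give $\partial_\tau(\bar u\bar b)=z\bar E-\bar u\bar b-\bar k\bar y$. Inserting $BC=\bar u\bar b+\bar k\bar\xi$ in (\ref{Ri}) then gives $R_1=\bar J\bar\xi$. Finally, applying (\ref{identity}) to the barred solution itself shows that $\mathcal R$ vanishes at $\xi=\bar\xi$, so $R_0=\eps\bar J\bar\xi^2$. Therefore
\be
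(\partial_\tau+\omega)(\beta^2-f)=\mq+\eps(\beta y-\bar u)^2+\eps\bar J\,(\xi-\bar\xi)^2. \label{braneid}
\ee
By (\ref{twobounds}), every term on the right is nonnegative, however far the data are from the barred solution.

\section{The black brane and its thermodynamics}
\label{sec3}

\subsection{Existence}

We use a shooting argument in $E_0\in I$, with the normalization of $N$ left arbitrary for now. Define $\Psi$ on $(0,\rho_*)$ by
\be
\eps W\Psi=D_0-\nu W\mu,\qquad\text{that is,}\qquad \eps\Psi=2\chi b-\nu\mu. \label{Psi}
\ee
By (\ref{vacid}), $W\Psi$ is nonincreasing. Eliminating $a$ with the constraint gives
\be
\Psi=(b-u)^2+2d\,\xi\,(1-ub)-(zd+\eps\nu)\xi^2. \label{Psiexplicit}
\ee
In particular, $\Psi\geq0$ wherever $\xi=0$. So once $\Psi$ is negative it stays negative, and $\xi$ can no longer change sign.

Let $I_\pm$ be the set of $E_0\in I$ for which $\Psi<0$ and $\pm\xi>0$ at some point of $(0,\rho_*)$. We have just seen that these sets are disjoint. They are open, because $Y$ and $b/\rho$ depend continuously on $E_0$ on compact intervals of $\rho\geq0$.

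Neither set is empty. If $E_0<1$, then $\xi<0$ and $\Psi<0$ at the horizon, so $E_0\in I_-$. For $I_+$, note that
\be
U=-z-d/\eps\qquad\text{when }\beta_0=0. \label{betazero}
\ee
Since $U$ and $\beta_0$ both decrease with $E>0$, it follows that $\beta_0>0$ for $0\leq E\leq E_{\max}$. At the horizon $\eps\Psi=U_0-\nu\beta_0^2$, which is therefore negative for $E_0$ close to $E_{\max}$. Such $E_0$ lie in $I_+$.

Because $I$ is connected, some $E_0\in I$ lies in neither set. We now show that it gives a black brane. On this solution $\Psi\geq0$. Also $W\mu$ is positive at the horizon and nondecreasing. Hence
\be
0<\nu(\beta_0^2-b^2)\leq2\chi b\qquad\text{on }(0,\rho_*). \label{trap}
\ee
By continuity $\beta_0>b>0$. Together with $E>0$, this bounds $\xi$ and $b$, while (\ref{twobounds}) bounds $u$. Fix $\rho_1\in(0,\rho_*)$. Since $\chi$ is positive and decreasing, $\chi$ and $a$ are bounded on $[\rho_1,\rho_*)$.

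Suppose that $b\to0$ along a sequence in $[\rho_1,\rho_*)$. Then $\beta_0\to0$ by (\ref{trap}). The constraint and (\ref{betazero}) would give $\eps u^2\to z+d/\eps$, contradicting (\ref{twobounds}). So $b$ is bounded away from zero, $\rho_*=\infty$, and $r\to\infty$.

It remains to prove (\ref{falloff}). We have $0<W\mu\leq D_0/\nu$ and $W\geq W(0)e^{(d+1)\tau}$, so $W\mu^2$ is integrable in $\tau$. Integrating (\ref{vacid}) shows that $W\xi^2$ and $W(\beta_0y-1)^2$ are integrable too. Since $y$ is bounded and $y-1=(\beta_0y-1)+\eps\xi y$, we conclude that
\be
\int_0^\infty W|X|^2\,\dd\tau<\infty .
\ee
By (\ref{tausystem}), $f\dot X$ is a polynomial in $X$ which vanishes at $X=0$. Thus $|\dot X|\leq c|X|$ at large $\tau$, and so $|X(\tau)|^2\leq c'\int_\tau^{\tau+1}|X|^2$, for some constants $c,c'$. As $W$ is increasing, this gives $W|X|^2\to0$.

In particular $y-1$ decays exponentially, so $We^{-\nu\tau}$ has a positive limit. It follows that $X=o(e^{-\nu\tau/2})$ and $\mu=O(e^{-\nu\tau})$. The right side of the equation for $\xi$ in (\ref{linear}) is then $O(e^{-\nu\tau})$. Variation of constants gives
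\be
\xi=c_-e^{-\Delta_-\tau}+c_+e^{-\Delta_+\tau}+O(\tau e^{-\nu\tau}),
\ee
with the corresponding formula for $\dot\xi$. The decay already established forces $c_-=0$. Hence (\ref{falloff}) holds for any $\alpha$ between $\nu/2$ and $\min(\nu,\Delta_+)$, and the solution is a black brane.

\subsection{Uniqueness}

Suppose that two black branes have the same $r_0$ but different $E_0$. Apply (\ref{braneid}) with the first as the barred solution and the second as the data, and write $\beta_{12}=b_1-\eps u_1(\xi_2-\xi_1)$. The quantity $W_2(\beta_{12}^2-b_2^2)$ vanishes at the horizon and is nondecreasing. It is strictly increasing near the horizon, because $\xi_1\neq\xi_2$ there.

At large $\tau$ we have $\beta_{12},b_2\to1$ and $\ln W_2=\nu\tau+o(\tau)$. Therefore $\beta_{12}-b_2\geq e^{-\nu\tau-o(\tau)}$. Adding the same inequality with the two solutions exchanged gives
\be
\eps\,(u_2-u_1)(\xi_2-\xi_1)\geq e^{-\nu\tau-o(\tau)} .
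\ee
But the left side is $O(e^{-2\alpha\tau})$ with $2\alpha>\nu$. This contradiction shows that $E_0$ is unique. The argument uses only that both solutions tend to the vacuum and that their \emph{difference} is $O(r^{-\alpha})$. It therefore also proves uniqueness at fixed $r_0$ when a common slower tail, such as that of a source, is allowed.

The remaining freedom is the scaling $r\to\lambda r$, $N\to\lambda^zN$. It gives $4\pi T=\kappa r_0^z$ with a single constant $\kappa>0$, so each temperature occurs exactly once. On the brane, (\ref{Psiexplicit}) shows that $\Psi=O(r^{-2\alpha})$, while $W/r^\nu\to1$. Letting $r\to\infty$ in (\ref{Psi}) and using (\ref{horizon}) and (\ref{energymu}), we obtain
\be
\me=\frac d\nu\,Ts,\qquad \lim_{\tau\to\infty}e^{\nu\tau}\mu=\frac\kappa\nu. \label{kappamu}
\ee
This completes the proof of (i). The marginal case $z=d$ needs no separate treatment.

\subsection{The energy inequality}

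Take data satisfying the hypotheses of (ii), and let the barred solution be the black brane with the same $r_0$. We multiply (\ref{braneid}) by $M$ and integrate over $\tau$.

As $\tau\to0$, both $\beta$ and $f$ tend to zero. The factor $M$ stays bounded even if $y$ diverges there, because it is positive and increasing. So there is no boundary term at $\tau=0$. At infinity, (\ref{beta}) gives $\beta^2-f=\mu-\bar\mu+O(r^{-2\alpha})$, where $\alpha>\nu/2$ is a falloff rate common to the data and the brane. Using (\ref{energymu}) and (\ref{kappamu}), we arrive at
\be
\me-\frac{d}{d+z}T(s)s=\frac{d\,r_0^\nu}{16\pi G}\int_0^\infty M\Big[\mq+\eps(\beta y-\bar u)^2+\eps\bar J(\xi-\bar\xi)^2\Big]\dd\tau\;\geq\;0. \label{main}
\ee
This is our main result. It proves (\ref{penrose}) and gives the exact excess energy.

If equality holds, then $\xi=\bar\xi$ and $\mq=0$, and (\ref{offshell}) gives $y=\bar y$ and $f=\bar f$. Since $|p|<b$ for $\rho>0$, the condition $\mq=0$ forces $\varrho=\Pi=0$ and $v=\bar yp$. Moreover $b=(\bar f+p^2)^{1/2}$ and $u=\bar yb$, and the momentum constraint fixes $K_\rho$. The data are thus determined by the function $p(r)$. Now take the slice $t=t(r)$ of the brane whose normal has rapidity $\operatorname{arcsinh}(p/\bar b)$ relative to the static observers. It has the same $p$, $E$ and $f$, so it carries the same data.

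Conversely, $E$ and $f=(\nabla\ln r)^2$ are spacetime scalars. Any slice of the brane satisfying the hypotheses therefore has $\mu=\bar\mu$ and gives equality. This completes the proof of (ii).

\subsection{The normalization}

The constant of \cite{BBP2} is defined by $16\pi G\,\me=n(z,d)\,T^{\nu/z}$. By (\ref{smarr}),
\be
n(z,d)=\frac{4\pi d}{d+z}\left(\frac{4\pi}{\kappa}\right)^{d/z},
\ee
so it is enough to study $\kappa$.

We begin with upper bounds. Let $\xi$ be any $C^1$ function on $[0,\infty)$ with $\xi,\dot\xi=O(e^{-\alpha\tau})$ for some $\alpha>\nu/2$. Set $y=1+d\,\xi+\dot\xi$, define $M$ by (\ref{M}), and solve $\dot f+\omega f=U$ with $f(0)=0$. The identities (\ref{vacid}) and (\ref{braneid}) hold with $\mq=0$, whatever the sign of $f$. The first computes $\lim e^{\nu\tau}\mu$. The second shows, as in (\ref{main}), that this limit is at least $\kappa/\nu$. Hence
\be
\frac\kappa\nu=\min_\xi\,\mi[\xi],\qquad
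\mi[\xi]=M\beta_0^2\big|_{\tau=0}+\eps\int_0^\infty M\Big[(\beta_0y-1)^2+(\nu-1)\xi^2\Big]\dd\tau, \label{minprinciple}
\ee
and the only minimizer is $\bar\xi$.

The trial function $\xi=0$ has $\mi=1$. It is not the minimizer, since it has $y=1$, whereas (\ref{horizon}) would require $y(0)=z/\nu$. Thus $\kappa<\nu$.

For the trial function $\xi=e^{-\nu\tau}/z$ we have $y=1-e^{-\nu\tau}$ and $M\leq e^{\nu\tau+3\eps/(2\nu)}$. Also $\beta_0(0)=1/z$ and $0\leq1-\beta_0y\leq(2z-1)\xi$. Inserting these in (\ref{minprinciple}) gives
\be
\kappa\leq\frac{\nu+4\eps^2}{z}\,e^{3\eps/(2\nu)}. \label{upper2}
\ee

Lower bounds come from (\ref{identity}). Suppose that $B,C\geq0$ are continuous for $\tau\geq0$ and $C^1$ for $\tau>0$, and that
\be
R_2>0,\quad R_0R_2\geq\eps R_1^2,\quad e^{\nu\tau}(1-B^2)\to\lambda,\quad C=1+O(e^{-\nu\tau}). \label{dual}
\ee
Then $\mathcal R\geq0$ for all $\xi$. On the black brane, $W(\beta^2-f)$ is therefore nondecreasing, and it is nonnegative at the horizon. So $\mu\geq\beta_0^2-\beta^2=1-B^2+o(e^{-\nu\tau})$, and (\ref{kappamu}) gives
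\be
\kappa\geq\nu\lambda. \label{lower}
\ee

Take $B=C=\sqrt{1-h}$ with $h(0)=1$. Then
\[
R_0=-\dot h-\nu h,\qquad R_1=-\dot h-zh,\qquad R_2=-\eps\dot h+(d-1)\eps h+\nu-1 .
\]
The terms in $\dot h^2$ cancel from the equation $R_0R_2=\eps R_1^2$, which becomes
\be
\dot h=-h\,\frac{\nu(\nu-1)+\eps(V-d)h}{\nu-1+\eps^2h}.
\ee
Its solution decreases to zero, so $R_2>0$. Using $V-d=d^2+\eps\nu$ and $\nu(\nu-1)=V+\eps d$, we find
\be
\ln\lambda=\lim_{\tau\to\infty}\ln(he^{\nu\tau})=-\int_0^1\frac{\eps\,d^2\,\dd h}{\nu(\nu-1)+\eps(V-d)h}=-\frac{d^2}{V-d}\ln\frac{zV}{\nu(\nu-1)} .
\ee
This proves (\ref{bounds}). The base in (\ref{bounds}) lies between $1/z$ and $1$, and the exponent is less than $1$, so $\kappa>\nu/z$. Together with (\ref{upper2}), this proves (\ref{larged}).

\subsection{The limit of large $z$}

Here $d$ is fixed, $\sigma=\nu\tau$, primes denote $\dd/\dd\sigma$, and integrals without limits run over $0<\sigma<\infty$. We obtain matching upper and lower bounds from the bounded solution of
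\be
\big((e^\sigma-1)w'\big)'-2e^\sigma w=-1. \label{legendre}
\ee
The homogeneous solutions are the Legendre functions
\[
P_1=2e^\sigma-1,\qquad Q_1=-\tfrac12P_1\ln(1-e^{-\sigma})-1=\sum_{m\geq2}\frac{m-1}{2m(m+1)}e^{-m\sigma},
\]
with $(e^\sigma-1)(P_1'Q_1-P_1Q_1')=\frac12$. Hence $w=2Q_1\int_0^\sigma P_1+2P_1\int_\sigma^\infty Q_1$. The logarithms cancel at $\sigma=0$, so $w$ is smooth there, and $w,w',w''=O(e^{-\sigma})$. Multiplying (\ref{legendre}) by $w$ and integrating gives
\be
\int\big[(e^\sigma-1)w'^2+2e^\sigma w^2\big]=\int w\equiv c_* . \label{cstar}
\ee
Exchanging the order of integration, we evaluate
\[
c_*=4\int Q_1\,(2e^\sigma-2-\sigma)=\sum_{m\geq2}\frac{2(m-1)}{m(m+1)}\Big(\frac2{m-1}-\frac2m-\frac1{m^2}\Big)=\sum_{m\geq2}\frac2{m^3},
\]
so $c_*=2(\zeta(3)-1)$.

For the upper bound we take $\xi=d\,w/\nu^2$ in (\ref{minprinciple}). We write $y^2-1=2\dot\xi+2d\,\xi+(y-1)^2$ in (\ref{M}). The terms linear in $\xi(0)$ then cancel between $\ln M(0)$ and $\ln\beta_0(0)^2$, leaving
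\[
M\beta_0^2\big|_{\tau=0}=1-\frac{d^2}{\nu^2}\Big[w(0)^2+\int(2w+w'^2)\Big]+O(\nu^{-3}).
\]
The second term of $\mi$ is $(d/\nu)^2\int e^\sigma(w'-w)^2+O(\nu^{-3})$, and
\[
\int e^\sigma(w'-w)^2=w(0)^2+\int e^\sigma(w'^2+2w^2).
\]
Adding the two terms and using (\ref{cstar}) gives $\kappa/\nu\leq1-c_*d^2/\nu^2+O(\nu^{-3})$.

For the lower bound, let $\ell=w'-w$ and $g=1-e^{-\sigma}$. Then (\ref{legendre}) is equivalent to
\be
e^{-\sigma}+(g\ell)'+2g\ell=e^{-\sigma}w. \label{ell}
\ee
For a constant $0\leq A\leq\nu$, choose
\[
B^2=g+\frac{d^2}{\nu^2}e^{-\sigma}\delta,\qquad C=B\Big(1+\frac{d}{\nu}\,\ell\Big),\qquad
\delta'=(e^\sigma-1)\ell^2+w^2+\frac A\nu e^{-\sigma},
\]
with $\delta(0)=0$. Substituting in (\ref{Ri}) and using (\ref{ell}), we find
\begin{align*}
R_0&=\frac{d^2}{\nu}\Big[e^{-\sigma}w^2+\frac{A+O(1)}{\nu}e^{-2\sigma}\Big],\\
R_1&=d\,e^{-\sigma}\big[w+O(\nu^{-1})\big],\\
R_2&=\eps\nu\,e^{-\sigma}\big[1+O(\nu^{-1})\big]+\nu-1,
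\end{align*}
with errors uniform in $\sigma$ and $A$. Since $w=O(e^{-\sigma})$,
\[
R_1^2=d^2e^{-2\sigma}\big[w^2+O(e^{-\sigma}/\nu)\big]+O(e^{-2\sigma}/\nu^2).
\]
For large $\nu$ both parts of $R_2$ are positive. Dividing the first part of $R_1^2$ by the first part of $R_2$, and the second by $\nu-1$, gives
\[
\frac{\eps R_1^2}{R_2}\leq\frac{d^2}{\nu}\Big[e^{-\sigma}w^2+\frac{O(1)}{\nu}e^{-2\sigma}\Big].
\]
So for a large enough fixed $A$, (\ref{dual}) holds for all large $\nu$, with $\lambda=1-d^2\delta(\infty)/\nu^2$. An integration by parts and (\ref{cstar}) give $\delta(\infty)=c_*+A/\nu$. By (\ref{lower}), the two bounds agree:
\be
\frac\kappa\nu=1-2\big(\zeta(3)-1\big)\frac{d^2}{\nu^2}+O(\nu^{-3}).
\ee
This is (\ref{largez}), and it completes the proof of (iii).

\subsection{Comparison with known values}

As $z\to1$, both sides of (\ref{bounds}) tend to $d+1$. This is the value for the AdS black brane, which has $4\pi T=(d+1)r_0$.

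For $z=d=2$, the lower bound is $4\sqrt{3/5}$. A good upper bound comes from $\xi=\frac15e^{-3\tau}$, for which $y=\beta_0=1-\xi$ and $M=\exp(4\tau+2\xi/3-\xi^2/6)$. The integrand in (\ref{minprinciple}) obeys
\[
M\xi^2(7-4\xi+\xi^2)\leq7\xi^2e^{4\tau+2\xi/21}\leq e^{4\tau}\xi^2(7+\xi).
\]
Thus $\mi\leq\frac{16}{25}e^{19/150}+\frac7{50}+\frac1{625}$, and
\be
3.098<\kappa<3.473\qquad(z=d=2).
\ee
Danielsson and Thorlacius \cite{DT} found $\pi r_0^2\approx11.4\,T$ numerically for large black holes. This corresponds to $\kappa\approx3.46$, which lies inside the interval and within one percent of its upper end.

We have not found a closed form for $\kappa$ at general $z$ and $d$. All our statements assume planar symmetry, and it remains open whether (\ref{penrose}) holds for data that vary along the horizon.

\end{document}
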